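\documentclass[a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\title{A Central Limit Theorem Without Correlation Decay\\
on Weighted Sparse Inhomogeneous Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
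Sturm and Wemheuer, extending work of Cao, proved a central limit theorem for
functions on weighted sparse rank-one random graphs whose increments are nearly
determined by a local neighbourhood. We show that locality is needed only after
averaging over all but an arbitrarily small fraction of the edges, and that the
rank-one structure can be dropped. We then verify the averaged condition by a
convexity argument that uses no correlation decay. This gives central limit
theorems, at every average degree, for the maximum weight independent set and
the maximum weight cut with, for example, uniform or exponential weights. It
also gives them for the free energies of the hard-core model, the Potts
antiferromagnet and the diluted spin glass at every positive temperature.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to prove a central limit theorem for functions on
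weighted sparse random graphs that remains valid in the presence of long-range
dependence. It extends the theorem of Sturm and Wemheuer \cite{SW} for rank-one
inhomogeneous graphs, which in turn extends Cao's theorem \cite{Cao} for
Erd\H{o}s--R\'enyi graphs.

Both theorems assume a \emph{good local approximation property} (GLA). It says
that the effect of resampling one edge or vertex is nearly determined by a
bounded neighbourhood, whatever happens outside it. This is a strong form of
replica symmetry. It fails for the maximum weight independent set with
exponential weights as soon as the average degree exceeds $2e$. It is not
expected to hold for cut problems or low-temperature spin glasses at large
average degree either.

We replace it by an \emph{averaged local approximation property} (ALA). One
reveals each edge with a fixed probability $\eps>0$ and asks for local
approximations only of the conditional expectation of the function. Our first
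theorem says that this suffices. Since $\eps$ may be small, the revealed graph
can be made subcritical. Our second theorem uses this freedom to treat three
standard frustrated models at all degrees and all positive temperatures, and
also at zero temperature for a large class of weight distributions.

Section~\ref{sec:results} contains the statements and a comparison with earlier
work. In Section~\ref{sec:structure} we study how the averaged free energy
responds to a change in one revealed component. The central limit theorems are
proved in Section~\ref{sec:proof}.

\section{Setting and statement of the main results}\label{sec:results}

\subsection{Sparse inhomogeneous random graphs}

Let $V_n=\{1,\dots,n\}$ and let $V_n^{(2)}$ be the set of pairs of distinct
vertices. The weighted graph $\G_n$ is built from independent edge indicators
$X_e\sim\mathrm{Bin}(1,p_e)$ and independent real weights $w_e\sim\mu_{E,n}$
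and $w_v\sim\mu_{V,n}$. The probabilities $p_e$ may depend on $n$. A pair $e$
is \emph{$M$-heavy} if $p_e>M/n$.

\begin{assumption}\label{ass:sparse}
$\lim_{M\to\infty}\limsup_{n\to\infty}n^{-1}\sum_{e\ M\text{-heavy}}p_e=0$.
\end{assumption}

In particular $\sum_ep_e=O(n)$. We say that $\G_n$ has \emph{rank one} if
\[
 p_{uv}=a_{uv}\wedge1,\qquad a_{uv}=\frac{W_uW_v}{n\vartheta},
\]
where the empirical distribution of the connectivity weights $W_v=W_v^n>0$
converges in $1$-Wasserstein distance to a law $\nu$ on $(0,\infty)$ with mean
$\vartheta<\infty$. The $W_v$ are then uniformly integrable, so
Assumption~\ref{ass:sparse} holds and $\max_vW_v=o(n)$. We put
$\Gamma_{2,n}=(n\vartheta)^{-1}\sum_vW_v^2$. The Erd\H{o}s--R\'enyi graph
$G(n,c/n)$ is the case $W_v=c$.

We take the $W_v$ to be deterministic. If they are random and the hypotheses
hold in probability, as in \cite{SW}, our conclusions hold in probability for
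the conditional laws. Otherwise one could select, along a subsequence,
realisations that satisfy the hypotheses and violate the conclusion.

\subsection{Statement of the central limit theorems}

A \emph{site} is an element $x$ of $V_n\cup V_n^{(2)}$. Vertices are always
\emph{present}, and a pair $e$ is present if $X_e=1$. The \emph{state} $\xi_x$
is $w_x$ if $x$ is present and a symbol $\dagger$ otherwise. A function of
$\G_n$ is a measurable function of the states. Let $\G_n^x$ be obtained by
resampling $\xi_x$, and write $\Delta_xf=f(\G_n)-f(\G_n^x)$. The $L^2$ norm is
denoted by $\|\cdot\|$.

\begin{assumption}\label{ass:infl}
The variables $f_n=f_n(\G_n)$ are square integrable, and
\[
 \sum_x\|\Delta_xf_n\|^2=O(n),\qquad
 \lim_{M\to\infty}\limsup_{n\to\infty}\frac1n
 \sum_{e\ M\text{-heavy}}\|\Delta_ef_n\|^2=0 .
\]
\end{assumption}

A function is \emph{$r$-local at $x$} if it is bounded by $r$ in absolute value
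and depends only on the labelled weighted subgraph induced by the vertices
within distance $r$ of $x$. For a pair, distance is measured from the set of
its two endpoints.

For $\eps\in(0,1]$, the \emph{thinned graph} $\G_n^\circ$ keeps each edge of
$\G_n$, with its weight, independently with probability $\eps$. It keeps all
vertex weights. For functions of $\G_n^\circ$, the operator $\Delta_x$ refers
to resampling in $\G_n^\circ$.

\begin{assumption}[Property ALA]\label{ass:ala}
There are $\eps\in(0,1]$ and square integrable functions $g_n$ of $\G_n^\circ$
with the following properties.
\begin{description}
\item[(ALA 1)] $\Var\bigl(\E[f_n\mid\G_n^\circ]-g_n\bigr)=o(n)$.
\item[(ALA 2)] For every $\eta>0$ there is an $r$ such that, for all large $n$,
there are functions $L_x$ of $\G_n^\circ$ that are $r$-local at $x$ and satisfy
$\sum_x\|\Delta_xg_n-\Delta_xL_x\|^2\le\eta n$.
\end{description}
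\end{assumption}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:sparse}, \ref{ass:infl} and~\ref{ass:ala}, the
$2$-Wasserstein distance between the law of $(f_n-\E f_n)/\sqrt n$ and
$\mathcal N(0,\Var(f_n)/n)$ tends to zero. In particular, if
$\liminf_n\Var(f_n)/n>0$, then
\begin{equation}\label{eq:clt}
 \sup_{t\in\R}\Bigl|\mathbb P\Bigl(\frac{f_n-\E f_n}{\sqrt{\Var f_n}}\le t\Bigr)
 -\Phi(t)\Bigr|\longrightarrow0,
\end{equation}
where $\Phi$ is the standard normal distribution function.
\end{theorem}

Some condition like ALA is needed. The absolute value of the centred number of
edges satisfies Assumption~\ref{ass:infl} and is not asymptotically normal.

For comparison we recall the parts of property GLA \cite[Section~2.3]{SW} that
we use. Let $\G_n$ have rank one, and let $\mu_{E,n}$ and $\mu_{V,n}$ converge
in total variation to $\mu_E$ and $\mu_V$. Consider the Galton--Watson tree
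whose root has $\mathrm{Poi}(W_v)$ children and whose other offspring numbers
are mixed Poisson, with the size-biased version of $\nu$ as mixing law. Give it
independent weights with laws $\mu_E,\mu_V$, and let $\T_k(v)$ be its first $k$
generations. Let $\tilde\T_k(v,u)$ be obtained by joining an independent
$\T_{k-1}(u)$ to the root by a weighted edge. Write $B_k$ for
$k$-neighbourhoods.

Property GLA provides, for each $k$ and separately for edges and vertices,
isomorphism invariant functions $\mathrm{LA}_k^L$ and $\mathrm{LA}_k^U$ of pairs
of rooted weighted trees, with two properties.
\begin{description}
\item[(G1)] For $x=\{u,v\}$ or $x=v$, the increment $\Delta_xf_n$ lies between
their values at $(B_k(v,\G_n),B_k(v,\G_n^x))$ whenever both neighbourhoods are
trees.
\item[(G2)] Evaluate $\mathrm{LA}_k^U-\mathrm{LA}_k^L$ at
$(\tilde\T_k(v,u),\T_k(v))$ in the edge case, and at $\T_k(v)$ and its copy with
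resampled root weight in the vertex case. The second moment, averaged over
$u,v\in V_n$, is at most $\delta_k$, where $\delta_k\to0$ does not depend on
$n$.
\end{description}

\begin{corollary}\label{cor:gla}
In this setting assume \textup{(G1)} and \textup{(G2)}. Suppose that the
variables $(\Delta_ef_n)^2$, conditioned on $e$ being present in $\G_n$ or
$\G_n^e$, are uniformly integrable over $n$ and $e$. Suppose also that the
variables $(\Delta_vf_n)^2$, with $v$ uniform in $V_n$, are uniformly integrable
over $n$. Then the hypotheses of Theorem~\ref{thm:main} hold with $\eps=1$.
\end{corollary}

The hypotheses of \cite{SW} bound the sixth moments of these edge increments
and the fourth moments of these vertex increments, and they include a third
moment of the connectivity weights. So Corollary~\ref{cor:gla} contains the
convergence statement of \cite{SW}. Our proof does not reproduce the explicit
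error bound given there.

The main gain comes from taking $\eps$ small. For a finite set $\Sigma$ and a
Hamiltonian $H$ on $\Sigma^{V_n}$, let
\[
 F_\beta=\frac1\beta\log\sum_\sigma e^{\beta H(\sigma)}\quad(0<\beta<\infty),
 \qquad F_\infty=\max_\sigma H(\sigma).
\]
We consider three models, in which the weight laws $\mu_E,\mu_V$ do not depend
on $n$. Sums over $uv$ run over the edges of the graph.
\begin{description}
\item[(P)] \emph{Potts antiferromagnet and cuts.} Here $\Sigma=\{1,\dots,q\}$
with $q\ge2$ and $H=\sum_{uv}w_{uv}\one\{\sigma_u\ne\sigma_v\}$. The law
$\mu_E\ne\delta_0$ is carried by $[0,\infty)$, and $\mu_V=\delta_0$.
\item[(S)] \emph{Diluted spin glass.} Here $\Sigma=\{-1,1\}$ and
$H=\sum_{uv}w_{uv}\sigma_u\sigma_v+\sum_vw_v\sigma_v$. The law
$\mu_E\neq\delta_0$ is symmetric.
\item[(I)] \emph{Hard-core model and independent sets.} Here $\Sigma=\{0,1\}$
and $\mu_E=\delta_0$. We set $H=\sum_vw_v\sigma_v$ if $\sigma_u\sigma_v=0$ on
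every edge, and $H=-\infty$ otherwise.
\end{description}
Call a law on $\R$ \emph{spread} if its support is a non-degenerate interval and
its absolutely continuous part has the same support. Uniform, exponential and
Gaussian laws are spread.

\begin{theorem}\label{thm:spin}
Let $\G_n$ have rank one with $\sup_n\Gamma_{2,n}<\infty$. Consider one of the
models \textup{(P)}, \textup{(S)}, \textup{(I)}, where $\mu_E$ and $\mu_V$ have
finite second moments, and let $\beta\in(0,\infty]$. If $\beta=\infty$, assume
in addition that
\begin{itemize}
\item in \textup{(P)} and \textup{(S)}, $\mu_E$ is spread with $0$ in its
support, and $\mu_V$ is spread or a point mass;
\item in \textup{(I)}, $\mu_V$ is spread and the minimum of its support is $0$.
\end{itemize}
Then $f_n=F_\beta(\G_n)$ has property ALA, $\Var f_n$ is of exact order $n$, and
\eqref{eq:clt} holds.
\end{theorem}

\subsection{Related work}

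The theorems of \cite{Cao,SW} combine local approximation with Chatterjee's
version of Stein's method \cite{Cha}. Jing, Lam and Sen \cite{JLS} recently
treated maximum weight matchings on graphs with prescribed degrees, again using
correlation decay. Other central limit theorems for sparse graphs concern local
statistics \cite{BR}, component functionals \cite{BBS} and the matching number
\cite{GKSS}.

For spin systems, the closest result we know is that of Coja-Oghlan, Kaaser,
Rolvien, Zakharov and Zampetakis \cite{CKRZZ} on the ferromagnetic Ising model.
They use its decomposition into pure states in place of Gibbs uniqueness.
Fluctuations of frustrated models on sparse graphs have been studied in replica
symmetric phases \cite{GT04,FL21}. On the complete graph, Chen, Dey and
Panchenko \cite{CDP} proved a central limit theorem at all temperatures for
mixed $p$-spin models with external field. We know of no earlier central limit
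theorem for the models of Theorem~\ref{thm:spin} that covers all degrees and
temperatures.

Laws of large numbers for these models come from the interpolation method
\cite{GT02,FL03,BGT}. Salez \cite{Sal} showed that the limit is concave in the
degree distribution. Section~\ref{sec:pieces} is an adaptation of his argument,
with vertices replaced by finite weighted graphs. We then use that a convex
function with a suitable upper bound is differentiable, as in Panchenko's proof
of differentiability of the Parisi formula \cite{Pan08}. The recently proved
M\'ezard--Parisi formula \cite{OAI,Pan26} is not needed.

Orthogonal decompositions and cumulants for random graphs are classical
\cite{Jan88,Jan94}. Truncation to low degree by means of the total influence is
familiar from the theory of sharp thresholds \cite{Fri}. The new steps here are
the reduction to a thinned graph and the use of concavity to determine the
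response to a change in a \emph{single} component.

\subsection{Applications}

For every $c>0$, Theorem~\ref{thm:spin} gives a central limit theorem on
$G(n,c/n)$ for
\begin{itemize}
\item the maximum weight of an independent set, or of a $q$-cut, with
exponential or uniform $[0,1]$ weights;
\item the logarithm of the number of independent sets, and more generally the
hard-core free energy at any fugacity;
\item the free energy of the unweighted Potts antiferromagnet, and of the spin
glass with $\pm1$ couplings, at any positive temperature;
\item the ground state energy of the spin glass with Gaussian couplings.
\end{itemize}

Let us check that GLA fails for independent sets with $\mathrm{Exp}(1)$ weights
when $c>2e$. We use a computation of Gamarnik, Nowicki and Swirszcz \cite{GNS}.
On a tree, the gain from allowing a vertex $v$ in its subtree is $(w_v-S_v)^+$,
where $S_v$ is the sum of the gains of its children. On the Poisson tree cut at
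height $j$, the gain of the root is $\mathrm{Exp}(1)$ with probability $b_j$ and
zero otherwise, where $b_0=1$ and $b_{j+1}=e^{-cb_j/2}$. For $c>2e$ the fixed
point of this recursion is repelling, so $b_{2j}$ and $b_{2j+1}$ have different
limits.

Given a tree neighbourhood of depth $k$, two events have positive probability
for large $n$: the boundary vertices have no further edges, or each has exactly
one further neighbour, which is a leaf heavier than itself. Hence the bounds in
(G1) must enclose the values of $\Delta_vF_\infty$ on the trees cut at heights
$k$ and $k-1$. At height $j+1$ we have
\[
 \E|\Delta_vF_\infty|=\E[2e^{-S_v}-e^{-2S_v}]=2e^{-cb_j/2}-e^{-2cb_j/3},
\]
which is strictly decreasing in $b_j$. So the gap between the bounds does not
tend to zero, and (G2) fails.

\subsection{Outlook}

Our arguments give no rate of convergence. They also leave open the unweighted
independence number and the unweighted maximum cut, because a point mass is not
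spread. They do apply to the weight law
$(1-\delta)\delta_1+\delta\,\mathrm{Unif}[0,1]$ for every $\delta\in(0,1]$.

\section{Analysis of the structure of the spin systems}\label{sec:structure}

Throughout this section the hypotheses of Theorem~\ref{thm:spin} are in force,
and $\beta^{-1}=0$ if $\beta=\infty$. The models make sense on multigraphs; in
(I) a loop forces spin $0$. For $\beta<\infty$ we write $\av{\cdot}$ for Gibbs
averages.

\subsection{Pieces and interpolation}\label{sec:pieces}

\begin{definition}
A \emph{shape} $\tau$ is a finite connected graph with a number of half-edges,
called \emph{stubs}, at each vertex. We fix one representative of each
isomorphism class. A \emph{piece} is a pair $C=(\tau,\phi)$, where
$\phi\colon\Sigma^{V(\tau)}\to\R$ is its \emph{potential}. Its size $|C|$ is
$\|\phi\|_\infty$ plus the number of its vertices, edges and stubs. A
\emph{collection} is a finite multiset of pieces, and $+$ denotes disjoint
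union.
\end{definition}

The space of pieces is a countable disjoint union of finite-dimensional spaces
with the supremum norm. A weighted graph with stubs defines a collection: the
potential of a component is the sum of the terms of $H$ that belong to its
weights. The identification with the representative shape is chosen without
looking at the weights.

Given a collection $A$, pair its stubs uniformly at random, leaving one out if
their number is odd. Give the new edges independent weights with law $\mu_E$.
The Hamiltonian is the sum of the potentials and of the usual terms for the new
edges. In (I) the constraint is imposed on all edges, old and new. Let $P(A)$
be the expectation of the resulting $F_\beta$.

For a direction $\chi\colon\Sigma^{V(\tau)}\to\R$ write
$C^t=(\tau,\phi+t\chi)$. The function $P$ is jointly convex in the potentials
and $1$-Lipschitz in each of them. For $\beta<\infty$,
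\begin{equation}\label{eq:smooth}
 \frac{d}{dt}P(A+C^t)=\E\av\chi,\qquad
 0\le\frac{d^2}{dt^2}P(A+C^t)\le\beta\|\chi\|_\infty^2 .
\end{equation}

The next lemma and its proof follow \cite[Propositions~1 and~2]{Sal}. We give
the argument because our vertices carry potentials.

\begin{lemma}\label{lem:interp}
For every $R$ there is a constant $\kappa(R)$ such that the following hold when
all potentials are bounded by $R$.
\begin{enumerate}
\item[(i)] $|P(A+C)-P(A)|\le\kappa(R)|C|$.
\item[(ii)] $P(A+B)\ge P(A)+P(B)-\kappa(R)m^{2/3}$, where $m$ is the number of
stubs of $A+B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a multigraph obtained by adding weighted edges to the pieces. Let $J(u,v)$
be the change in $F_\beta$ caused by one more edge $uv$, averaged over its
weight. Then $|J|\le\kappa_0:=\E|w_e|+2R+\beta^{-1}\log2$. For (I) this holds
because setting $\sigma_u=0$ is at most two-to-one and changes $H$ by at most
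$2R$. For $\beta<\infty$ and $w\sim\mu_E$,
\begin{equation}\label{eq:J}
\beta J(u,v)=
\begin{cases}
 \E_w\bigl[\beta w+\log\bigl(1-(1-e^{-\beta w})
     \av{\one\{\sigma_u=\sigma_v\}}\bigr)\bigr]&\text{in (P)},\\
 \E_w\bigl[\log\cosh\beta w+\tfrac12\log\bigl(1-\tanh^2(\beta w)
     \av{\sigma_u\sigma_v}^2\bigr)\bigr]&\text{in (S)},\\
 \log(1-\av{\sigma_u\sigma_v})&\text{in (I)}.
\end{cases}
\end{equation}
The matrices of Gibbs averages here are positive semidefinite, and so are their
entrywise powers. Expanding the logarithms gives
\begin{equation}\label{eq:cnd}
 \sum_{u,v}y_uy_vJ(u,v)\le0\quad\text{whenever}\quad\sum_uy_u=0 .
\end{equation}
Letting $\beta\to\infty$ shows that \eqref{eq:cnd} also holds for
$\beta=\infty$.

(i) Adding a stub changes $P$ by at most $2\kappa_0$. Indeed, if a stub was
left out, pair it with the new one. Otherwise choose uniformly the stub to be
left out and, if it is an old one, give its partner to the new stub. Either way
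the new pairing is uniform. A piece without stubs contributes additively, and
its contribution is $O(|C|)$. This proves (i).

(ii) Let $A$ and $B$ have $a$ and $b$ stubs, with $m=a+b\ge1$. Let $Z(i,j,k)$
be the mean of $F_\beta$ under a uniform partial pairing with $i$ pairs inside
$A$, $j$ pairs inside $B$ and $k$ pairs across. Adding a uniform pair of free
stubs of a prescribed kind preserves uniformity. Hence $Z$ is
$\kappa_0$-Lipschitz for the $\ell^1$ distance.

Suppose that at least $d\ge2$ stubs are free on each side. Apply
\eqref{eq:cnd} to the difference of the laws of the endpoint of a uniform free
stub in $A$ and in $B$. Sampling two stubs with or without replacement differs
by at most $1/d$ in total variation, so
\begin{equation}\label{eq:step}
 \tfrac12Z(i+1,j,k)+\tfrac12Z(i,j+1,k)\le Z(i,j,k+1)+2\kappa_0/d .
\end{equation}

Now $P(A)+P(B)=Z(z_0)$ with $z_0=(\lfloor a/2\rfloor,\lfloor b/2\rfloor,0)$,
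whereas $P(A+B)$ is an average of values $Z(i,j,k)$ with
$i=\lfloor(a-k)/2\rfloor$ and $j=\lfloor(b-k)/2\rfloor$. Fix such a triple and
let $d=\lceil m^{2/3}\rceil+1$. If $k\le2d$, the triple is within $O(d)$ of
$z_0$ and the Lipschitz bound suffices.

Otherwise start a walk at $(i,j,k-2d)$. Each step lowers the third coordinate
by one and raises one of the first two, chosen by a fair coin. Stop when the
third coordinate is zero, or earlier if the numbers of heads and tails differ
by $d$. Until then at least $d$ stubs are free on each side, so
\eqref{eq:step} applies to every step. By Kolmogorov's inequality an early stop
has probability at most $m/d^2$. The final point is within $O(d)$ of $z_0$ if
there is no early stop, and within $O(m)$ in any case. Therefore
\[
 Z(z_0)\le Z(i,j,k)+O\bigl(\kappa_0(d+m/d+m^2/d^2)\bigr)
 =Z(i,j,k)+O(\kappa_0m^{2/3}).\qedhere
\]
\end{proof}

Let $\pi$ be a finite measure on pieces with $\int|C|\,d\pi<\infty$. We write
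$A_n\to\pi$ if $n^{-1}\sum_{C\in A_n}\delta_C\to\pi$ weakly and
$n^{-1}\sum_{C\in A_n}|C|\to\int|C|\,d\pi$. Independent sampling shows that such
sequences exist. Statements about all such sequences also hold along
subsequences, since the gaps can be filled. Adding or removing boundedly many
pieces of bounded size does not affect the convergence.

\begin{prop}\label{prop:limit}
There is a functional $\Psi$ such that $P(A_n)/n\to\Psi(\pi)$ whenever
$A_n\to\pi$. It satisfies
\begin{equation}\label{eq:concave}
 \Psi(\pi)+\Psi(\pi')\le2\Psi\bigl(\tfrac12(\pi+\pi')\bigr).
\end{equation}
If $\lambda,\lambda'$ are the marginals of a finite measure $\Lambda$ on pairs
of pieces of equal shape, then
\begin{equation}\label{eq:transport}
 |\Psi(\pi+\lambda)-\Psi(\pi+\lambda')|\le\int\|\phi-\phi'\|_\infty\,d\Lambda .
\end{equation}
\end{prop}

\begin{proof}
Fix $\eta>0$. We modify $A_n$ in four steps that depend only on $\pi$ and
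$\eta$. Each changes $P$ by at most $\eta n$ for large $n$.

First truncate all potentials at a large level $R$. Second, delete the pieces
whose shapes lie outside a large finite set, chosen after $R$; here we use
Lemma~\ref{lem:interp}(i). Third, round the potentials to a fine finite grid
whose cells have boundaries of limiting measure zero. There are now finitely
many kinds of pieces, and their numbers divided by $n$ converge to some vector
$y$. Fourth, for a large $j$, replace the collection by $\lfloor n/j\rfloor$
copies of the collection $A$ with multiplicities $\lfloor jy\rfloor$, again
using Lemma~\ref{lem:interp}(i).

Let $z_k$ be the value of $P$ on $k$ copies of $A$. By Lemma~\ref{lem:interp},
$z_k=O(k)$ and $z_{k+l}\ge z_k+z_l-O((k+l)^{2/3})$. For such a sequence $z_k/k$
converges \cite[Theorem~23]{dBE}. So all limit points of $P(A_n)/n$, over all
sequences $A_n\to\pi$, lie within $4\eta$ of a single number. This proves the
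existence of $\Psi$.

Truncation and Lemma~\ref{lem:interp}(ii) give
$\Psi(\pi+\pi')\ge\Psi(\pi)+\Psi(\pi')$. The sequence $n\mapsto A_{2n}$ shows
that $\Psi(2\pi)=2\Psi(\pi)$, and \eqref{eq:concave} follows. For
\eqref{eq:transport}, sample pairs from $\Lambda$ and use the Lipschitz
property of $P$.
\end{proof}

\subsection{Components of the thinned graph}\label{sec:components}

Fix $\eps\in(0,1/2]$ with $\eps\sup_n\Gamma_{2,n}<1$. Let $\Pi_n$ be a
multigraph on $V_n$, independent of $\G_n^\circ$, with
$\mathrm{Poi}((1-\eps)a_{uv})$ edges between $u\ne v$ and
$\mathrm{Poi}((1-\eps)a_{vv}/2)$ loops at $v$. All these numbers are
independent, and the edges have independent weights with law $\mu_E$.

Let $\mathcal A_n$ be the collection defined by $\G_n^\circ$, where the number
of stubs at $v$ is its degree in $\Pi_n$. The multigraph $\Pi_n$ consists of a
Poisson number of edges with i.i.d.\ endpoints. Given its degrees, it is
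therefore a uniform pairing. Hence
\begin{equation}\label{eq:g}
 g_n:=\E[F_\beta(\G_n^\circ\cup\Pi_n)\mid\G_n^\circ]
 =\E[P(\mathcal A_n)\mid\G_n^\circ].
\end{equation}

\begin{lemma}\label{lem:lln}
We have $\mathcal A_n\to\pi_*$ in probability. The measure $\pi_*$ gives
positive mass to every tree shape and no mass to other shapes. Given the shape,
the potential comes from independent weights with laws $\mu_E$ and $\mu_V$.
\end{lemma}

\begin{proof}
Let $\tau$ be a tree on $k$ vertices with degrees $d_i$ and stub numbers $s_i$.
Take $k$ distinct vertices with connectivity weights $y_i\le L$. They form a
component equal to $\tau$, in the given order, with probability
\[
 (1+o(1))\Bigl(\frac{\eps}{n\vartheta}\Bigr)^{k-1}
 \prod_{i=1}^ky_i^{d_i}\frac{((1-\eps)y_i)^{s_i}}{s_i!}e^{-y_i}.
\]
For two disjoint vertex sets the probabilities multiply up to a factor
$1+o(1)$. Distinct overlapping sets cannot both be components. By Chebyshev's
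inequality, and then letting $L\to\infty$, the number of components of shape
$\tau$ is at least $(c_\tau-o_{\mathbb P}(1))n$, where
\[
 c_\tau=\frac{(\eps/\vartheta)^{k-1}}{|\mathrm{Aut}\,\tau|}
 \prod_{i=1}^k\int y^{d_i}\frac{((1-\eps)y)^{s_i}}{s_i!}e^{-y}\,\nu(dy)>0 .
\]

Consider the branching process whose root has type distributed as $\nu$, and in
which an individual of type $y$ has $\mathrm{Poi}((1-\eps)y)$ stubs and
$\mathrm{Poi}(\eps y)$ children with size-biased types. Its family tree has
unrooted shape $\tau$ with probability $kc_\tau$. It is subcritical, because
$\eps\vartheta^{-1}\int y^2\,d\nu<1$ by Fatou's lemma. Thus
$\sum_\tau|V(\tau)|c_\tau=1$. Since there are only $n$ vertices, the lower
bounds are sharp, and all but an arbitrarily small fraction of the vertices lie
in finitely many tree shapes.

Let $t_v$ be one plus the number of edges and stubs at $v$, plus the absolute
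weights of $v$ and of these edges. Then $|C|\le\sum_{v\in C}t_v$ and
$\E\sum_vt_v^2=O(n)$. By the Cauchy--Schwarz inequality, the remaining pieces
have small total size relative to $n$. The law of large numbers for the
weights, applied to each shape, completes the proof.
\end{proof}

\subsection{Response to a change in one component}

A finite weighted forest with stubs is \emph{admissible} if its weights lie in
the supports of $\mu_E$ and $\mu_V$. Let $B$ be an admissible tree. If
$\beta<\infty$, every direction $\chi\colon\Sigma^{V(B)}\to\R$ is called
\emph{allowed}. If $\beta=\infty$, a direction is allowed if it is the
coefficient in $H$ of a single weight of $B$ whose law is spread.

The next lemma is the central step. It passes from information about $P$ at
scale $n$ to information at scale $1$.

\begin{lemma}\label{lem:slope}
Let $B$ be an admissible tree and $\chi$ an allowed direction. There is a
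number $\gamma=\gamma(B,\chi)$ such that, for every sequence $A_n\to\pi_*$ and
every $t\in\R$,
\[
 \liminf_{n\to\infty}\bigl(P(A_n+B^t)-P(A_n+B)\bigr)\ge\gamma t .
\]
\end{lemma}

\begin{proof}
Fix $\eta>0$. For a measure $\lambda$ on pieces with the shape of $B$, let
$\lambda^s$ be its image under $C\mapsto C^s$. We first find a non-zero
$\lambda\le\pi_*$, carried by the $\eta$-ball around $B$, such that
\begin{equation}\label{eq:mix}
 \Psi\bigl(\pi_*-\lambda+\tfrac12(\lambda^s+\lambda^{-s})\bigr)
 \le\Psi(\pi_*)+o(s)\qquad(s\downarrow0).
\end{equation}

If $\beta<\infty$, let $\lambda$ be the restriction of $\pi_*$ to the ball. It
is non-zero by Lemma~\ref{lem:lln}. Take collections converging to
$\pi_*-\lambda$ and to $\lambda$. Shift each piece of the second by $\pm s\chi$
with independent fair signs. By \eqref{eq:smooth}, each shift raises the mean
value of $P$ on their union by at most $\beta\|\chi\|_\infty^2s^2/2$. The
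shifted union converges in probability to the measure on the left of
\eqref{eq:mix}. Proposition~\ref{prop:limit} and bounded convergence give
\eqref{eq:mix}.

If $\beta=\infty$, we build $\lambda$ from the product law of the weights.
Restrict each factor to a small interval around the corresponding weight of
$B$. In the factor belonging to $\chi$, keep only the absolutely continuous
part, and call its density $\varrho$. This gives a non-zero $\lambda\le\pi_*$.
The distribution functions of $\varrho$ and of
$\frac12(\varrho(\cdot+s)+\varrho(\cdot-s))$ differ at $y$ by
$\frac12\int_0^s(\varrho(y+z)-\varrho(y+z-s))\,dz$. The cost of transporting one
to the other is the $L^1$ norm of this difference, which is at most
$\frac s2\|\varrho-\varrho(\cdot-s)\|_{L^1}=o(s)$. Now \eqref{eq:transport}
gives \eqref{eq:mix}.

The function $U(s)=\Psi(\pi_*-\lambda+\lambda^s)$ is convex, being a limit of
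convex functions. By \eqref{eq:concave} and \eqref{eq:mix},
$U(s)+U(-s)\le2U(0)+o(s)$. Hence $U$ is differentiable at $0$.

Now let $A_n\to\pi_*$ be arbitrary. We can choose subcollections
$\{C_1,\dots,C_{N_n}\}\subseteq A_n$ that converge to $\lambda$ and lie within
$2\eta$ of $B$. To do so, partition a ball of radius between $\eta$ and $2\eta$
into small cells with $\pi_*$-null boundaries. From each cell $D$ take
$\lfloor n\lambda(D)\rfloor$ pieces, or as many as there are, and let the mesh
tend to zero slowly.

Let $U_n(s_1,\dots,s_{N_n})$ be the value of $P(A_n+B)$ after each $C_i$ is
replaced by $C_i^{s_i}$. This function is convex; let $(\gamma_{n,i})_i$ be a
subgradient at the origin. For every $s\in\R$,
\[
 \frac sn\sum_i\gamma_{n,i}\le\frac{U_n(s,\dots,s)-U_n(0)}n
 \longrightarrow U(s)-U(0).
\]
Letting $s\to0$ from both sides gives $n^{-1}\sum_i\gamma_{n,i}\to U'(0)$. So
the average of the $\gamma_{n,i}$ tends to $\gamma_\eta:=U'(0)/|\lambda|$, where
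$|\lambda|$ is the total mass of $\lambda$. This number does not depend on
$(A_n)$, and $|\gamma_\eta|\le\|\chi\|_\infty$.

Next we shift only $C_i$. Replacing the two pieces $C_i^t,B$ by $B^t,C_i$
changes $P$ by at most $4\eta$. The subgradient inequality therefore gives
\[
 t\gamma_{n,i}\le P(A_n+B^t)-P(A_n+B)+4\eta .
\]
Average over $i$ and let $n\to\infty$. The lemma follows with $\gamma$ any
limit point of $\gamma_\eta$ as $\eta\to0$.
\end{proof}

Fix $w_*$ in the support of $\mu_V$. If $x$ is an edge of $B$, let $B_{-x}$ be
$B$ with that edge deleted. If $x$ is a vertex, let $B_{-x}$ be $B$ with the
weight of $x$ reset to $w_*$. The stubs are unchanged in both cases.

\begin{prop}\label{prop:response}
For every admissible tree $B$ and every vertex or edge $x$ of $B$, there is a
number $\ell(B,x)$ such that
\[
 P(A_n+B)-P(A_n+B_{-x})\longrightarrow\ell(B,x)
 \qquad\text{for every sequence }A_n\to\pi_* .
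\]
\end{prop}

Call a sequence of quantities \emph{determined} if it converges for every
$A_n\to\pi_*$, with a limit that does not depend on $(A_n)$.

\begin{proof}[Proof for $\beta=\infty$]
Choose a weight of $B$ whose law is spread, with support $I$. Let $B(w)$ be the
tree in which this weight equals $w$, and fix $w_0\in I$. The functions
$w\mapsto P(A_n+B(w))-P(A_n+B(w_0))$ are convex and $1$-Lipschitz. Let $\varphi$
be a locally uniform subsequential limit. By Lemma~\ref{lem:slope},
$\gamma(B(w),\chi)$ is a subgradient of $\varphi$ at every $w\in I$. This fixes
$\varphi'$ almost everywhere on $I$, and $\varphi(w_0)=0$. So the effect of
moving the weight within $I$ is determined. This settles the case of a vertex,
since $B_{-x}=B$ when $\mu_V$ is a point mass.

Let $x=uv$. In (P) and (S), deleting $x$ has the same effect as moving its
weight to $0$. In (I), first move $w_u$ to $0$. Deleting $x$ then has no effect
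on $F_\infty$, and it splits the tree into $B_1\ni u$ and $B_2$. Finally move
$w_u$ back in $B_1$, using $A_n+B_2\to\pi_*$.
\end{proof}

At positive temperature the weights may be constant, so they cannot be moved
within their support. Instead we imitate a change of weight by attaching paths
without stubs, and then continue analytically.

\begin{proof}[Proof for $\beta<\infty$]
For an admissible forest $D$, let $\av\cdot$ refer to the random graph generated
from $A_n+D$. For $\psi\colon\Sigma^{V(D)}\to(0,\infty)$, call $(D,\psi)$
\emph{stable} if $\E[\av\chi/\av\psi]$ is determined for every
$\chi\colon\Sigma^{V(D)}\to\R$. Constant factors in $\psi$ do not matter. We
use three rules.

\emph{Rule 1. If $D$ is a tree, then $(D,1)$ is stable.} By
Lemma~\ref{lem:slope} and \eqref{eq:smooth},
$\liminf_nt\,\E\av\chi\ge\gamma t-\beta\|\chi\|_\infty^2t^2/2$ for all $t$.
Letting $t\to0$ from both sides gives $\E\av\chi\to\gamma$.

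\emph{Rule 2. Let $D'$ arise from $D$ by adding vertices without stubs and
edges incident to them. Let $\psi$ be the sum, over the new spins, of $\psi'$
times the new Boltzmann factors. If $(D',\psi')$ is stable, so is $(D,\psi)$.}
In (I) the Boltzmann factors include the constraints, and $\psi>0$ because the
new spins may all be zero. The rule holds because, for a given pairing and
given weights of the new edges,
$\av{\chi\psi'/\psi}_{D'}/\av{\psi'}_{D'}=\av\chi_D/\av\psi_D$.

\emph{Rule 3. Let $\psi_0+z\psi_1>0$ for $z$ in an open interval $I$. If
$(D,\psi_0+z\psi_1)$ is stable for a set of $z$ with an accumulation point in
$I$, then it is stable for all $z\in I$.} The functions
$z\mapsto\E[\av\chi/\av{\psi_0+z\psi_1}]$ are holomorphic on the strip
$\operatorname{Re}z\in I$ and locally bounded there, uniformly in $n$. Vitali's
theorem gives convergence. The identity theorem shows that the limit does not
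depend on $(A_n)$.

\emph{Step 1: external fields.} Consider (I), or (S) with $\mu_V\ne\delta_0$.
We claim that $(D,\prod_v\psi_v(\sigma_v))$ is stable for every admissible tree
$D$ and all positive functions $\psi_v$. We use induction on the number of
non-constant factors, for all trees at once. Rule~1 starts the induction.

Choose $h$ and $w$ in the supports of $\mu_V$ and $\mu_E$, both non-zero in (S).
To add a factor at $u$, attach to $u$ a path of $k$ new vertices without stubs,
with vertex weights $h$ and edge weights $w$. Apply the induction hypothesis to
the larger tree. By Rule~2 we may add the factor $(\mathsf T^k\one)(\sigma_u)$,
where
\[
 \mathsf T(\sigma,\sigma')=e^{\beta w\sigma\sigma'+\beta h\sigma'}
 \ \text{ in (S)},\qquad
 \mathsf T(\sigma,\sigma')=(1-\sigma\sigma')e^{\beta h\sigma'}\ \text{ in (I)}.
\]
This $2\times2$ matrix is primitive and invertible, and $\one$ is not an
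eigenvector. Hence the direction of $\mathsf T^k\one$ converges to that of the
positive Perron vector and never equals it. Up to constants we have obtained
factors $1+z_k\one\{\sigma_u=1\}$, where the $z_k$ accumulate in $(-1,\infty)$.
Rule~3 gives every positive factor at $u$, which proves the claim.

For a vertex $x$,
\[
 P(A_n+B_{-x})-P(A_n+B)=\int_0^{w_*-w_x}
 \E\frac{\av{\sigma_xe^{\beta t\sigma_x}}_B}{\av{e^{\beta t\sigma_x}}_B}\,dt ,
\]
which is determined by the claim and bounded convergence. In the cases excluded
from this step, $\mu_V=\delta_0$ and $B_{-x}=B$.

\emph{Step 2: edges.} Let $x=uv$ and $D=B_{-x}$. Put
$\omega=q\one\{\sigma_u=\sigma_v\}-1$ in (P), and $\omega=\sigma_u\sigma_v$ in
(S) and (I). Let $I$ be the open interval of those $z$ for which $1+z\omega>0$.
We claim that $(D,1+z\omega)$ is stable for all $z\in I$.

In (P) and (S), the Boltzmann factor of an edge of weight $w$ is proportional to
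$1+\theta(w)\omega$, where
\[
 \theta(w)=\frac{1-e^{\beta w}}{1+(q-1)e^{\beta w}}\ \text{ in (P)},\qquad
 \theta(w)=\tanh\beta w\ \text{ in (S)}.
\]
Choose $w\ne0$ in the support of $\mu_E$. Join $u$ to $v$ by a path of $k\ge2$
edges of weight $w$, whose inner vertices have weight $w_*$ and no stubs. The
result is an admissible tree. By Step~1 we may cancel the fields at the inner
vertices; if $\mu_V=\delta_0$ there are none, and Rule~1 suffices. Summing over
the inner spins gives a multiple of $1+\theta(w)^k\omega$. Since
$0<|\theta(w)|<1$ and $0\in I$, Rules~2 and~3 prove the claim.

In (I), join $u$ and $v$ to one new vertex $y$ of weight $w_*$ without stubs.
For $z>0$ apply Step~1 to
$\psi'=(ze^{-\beta w_*})^{\sigma_y}(1+z)^{\sigma_u+\sigma_v-1}$. Summing over
$\sigma_y$ gives
\[
 \bigl(1+z(1-\sigma_u)(1-\sigma_v)\bigr)(1+z)^{\sigma_u+\sigma_v-1}=1+z\omega .
\]
Rules~2 and~3 again prove the claim.

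Finally, put $\theta=\theta(w_x)\in I$ in (P) and (S), and $\theta=-1$ in (I).
Up to a constant depending only on $w_x$, the difference $P(A_n+B)-P(A_n+D)$
equals
\[
 \frac1\beta\,\E\log\av{1+\theta\omega}_D
 =\frac1\beta\int_0^\theta\E\frac{\av\omega_D}{\av{1+z\omega}_D}\,dz .
\]
The integrand is bounded uniformly in $n$ and $z$. In (I) it is at most
$e^{\beta w_u}$, because
$\av\omega\le\av{\sigma_u}\le e^{\beta w_u}/(1+e^{\beta w_u})$. Hence the
integral is determined.
\end{proof}

\section{Proof of the central limit theorems}\label{sec:proof}

\subsection{Orthogonal decomposition and thinning}

We return to the general setting. Let $E_x$ be integration over $\xi_x$ and let
$D_x=\mathrm{Id}-E_x$. For a set $S$ of sites, let $\mathcal H_S$ be the space
of square integrable functions of $(\xi_x)_{x\in S}$ that are annihilated by
$E_x$ for every $x\in S$. The Hoeffding decomposition \cite{ES} is the
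orthogonal expansion $f=\sum_Sf_S$ with
$f_S=\prod_{x\in S}D_x\prod_{x\notin S}E_xf\in\mathcal H_S$. It satisfies
\begin{equation}\label{eq:es}
 \tfrac12\|\Delta_xf\|^2=\|D_xf\|^2=\sum_{S\ni x}\|f_S\|^2 .
\end{equation}
Summing over $x$ gives the Efron--Stein inequality. We use the same notation
for functions of $\G_n^\circ$, with spaces $\mathcal H_S^\circ$.

We regard $S$ as a graph. Its edges are the pairs in $S$, and its vertices are
their endpoints together with the vertices in $S$. Put $p_S=\prod_{e\in S}p_e$.
A connected graph on $j$ vertices has at least $j-1$ edges. So for fixed $K$
and $M$,
\begin{equation}\label{eq:count}
 \sum_Sp_S=O(n),
\end{equation}
where the sum runs over the connected $S$ with $|S|\le K$ and no $M$-heavy pair.
Pairs with $p_e=0$ are ignored throughout.

The \emph{kernel} $\hat h$ of $h\in\mathcal H_S$ is its restriction to the
states in which all sites of $S$ are present. It is a function of the weights,
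and $\|\hat h\|$ is taken under their product law.

\begin{lemma}\label{lem:kernel}
Suppose that $p_e\le1/2$ for all pairs in $S$. For $h\in\mathcal H_S$,
\[
 p_S\|\hat h\|^2\le\|h\|^2\le2^{|S|}p_S\|\hat h\|^2,\qquad
 |h|\le\|\hat h\|_\infty\prod_{e\in S}(X_e+2p_e).
\]
The operator $Q=\E[\,\cdot\mid\G_n^\circ]$ maps $\mathcal H_S$ bijectively onto
$\mathcal H_S^\circ$ and preserves kernels. Moreover $(Qf)_S=Qf_S$ and
$\|h\|^2\le(2/\eps)^{|S|}\|Qh\|^2$.
\end{lemma}

\begin{proof}
The condition $E_eh=0$ says that
\[
 h|_{\xi_e=\dagger}=-\frac{p_e}{1-p_e}\int h|_{\xi_e=w}\,\mu_{E,n}(dw).
\]
Hence every square integrable function of the weights that is centred in each
vertex weight is the kernel of exactly one $h\in\mathcal H_S$. The pointwise
bound follows. The lower bound on $\|h\|^2$ is immediate, and Jensen's
inequality gives
$\|h\|^2\le p_S\|\hat h\|^2\prod_{e\in S}(1+p_e/(1-p_e))$.

The operator $Q$ acts separately on each site and preserves the mean in each.
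So it maps $\mathcal H_{S'}$ into $\mathcal H_{S'}^\circ$ for every $S'$, which
gives $(Qf)_S=Qf_S$. If all sites of $S$ are present in $\G_n^\circ$, their
states agree with those in $\G_n$. Thus $Q$ preserves kernels and is bijective.
Finally $\|Qh\|^2\ge\eps^{|S|}p_S\|\hat h\|^2$.
\end{proof}

\begin{lemma}\label{lem:disc}
Fix $K,M,r$. Suppose that all $p_e\le M/n$, and let $L_x$ be $r$-local at $x$
for each site $x$. Then
\[
 \sum_x\ \sum_{\substack{S\ni x,\ |S|\le K\\S\text{ disconnected}}}
 \|(L_x)_S\|^2=O(1).
\]
\end{lemma}

\begin{proof}
Fix $x$ and a connected $T\ni x$ with $|T|\le K$ and vertex set $U$. We bound
the contribution of the sets $S$ in which $T$ is the component of $x$. Let
$\zeta$ be the family of states of the sites disjoint from $U$, and put
$\Lambda(\xi_T,\zeta)=\E[L_x\mid\xi_T,\zeta]$.

We claim that $\Var_\zeta\Lambda(a,\zeta)=O(1/n)$, uniformly in the value $a$ of
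$\xi_T$. For a site $y$ disjoint from $U$, let $N_y$ be the set of vertices
within distance $r$ of $y$ in $\G_n-U$. It does not depend on $\xi_y$.
Domination by a branching process with $\mathrm{Bin}(n,M/n)$ offspring gives
$\E|N_y|^2=O(1)$. Resampling $\xi_y$ can change $L_x$ only if some edge joins
$U$ to $N_y$. Those edges are integrated out in $\Lambda$, so
$|\Delta_y\Lambda|\le2r|U||N_y|M/n$. If $y$ is a pair, $\Delta_y\Lambda$ also
vanishes unless $y$ is present before or after resampling. The Efron--Stein
inequality now bounds the variance by $O(n^{-2})(n+\sum_ep_e)=O(1/n)$.

The sum of $(L_x)_{T\cup T'}$ over all non-empty sets $T'$ of sites disjoint
from $U$ equals
\[
 \prod_{y\in T}D_y\,(\Lambda-\E_\zeta\Lambda).
\]
For fixed $\zeta$ this function lies in $\mathcal H_T$. Each value of its kernel
is a signed sum of $2^{|T|}$ averages over $a$ of
$\Lambda(a,\zeta)-\E_\zeta\Lambda(a,\zeta)$. By the claim and
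Lemma~\ref{lem:kernel}, its squared norm is $O(p_T/n)$. Sum over $T$ and
$x\in T$, and use \eqref{eq:count}.
\end{proof}

\begin{lemma}\label{lem:gauss}
Fix $K,M,b$. Let $Y_n=\sum_Sh_S$, where $S$ runs over the non-empty connected
sets with $|S|\le K$ and no $M$-heavy pair, $h_S\in\mathcal H_S$, and
$\|\hat h_S\|_\infty\le b$. Then the $2$-Wasserstein distance between the law of
$Y_n/\sqrt n$ and $\mathcal N(0,\Var(Y_n)/n)$ tends to zero.
\end{lemma}

\begin{proof}
Fix $m\ge2$. By independence, the joint cumulant of $h_{S_1},\dots,h_{S_m}$
vanishes unless $T=S_1\cup\dots\cup S_m$ is connected. It is a linear
combination of products of moments, and each pair of $T$ occurs in at least one
factor of each product. By the pointwise bound in Lemma~\ref{lem:kernel}, it is
$O(p_T)$. Each $T$ arises from boundedly many tuples. So by \eqref{eq:count} the
$m$th cumulant of $Y_n/\sqrt n$ is $O(n^{1-m/2})$.

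Thus the variances are bounded. Along any subsequence on which they converge,
all moments converge to those of a centred, possibly degenerate, normal law.
This implies the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Write $f=f_n$ and $g=g_n$, and fix $\delta>0$. By \eqref{eq:es},
$\sum_{|S|>K}\|f_S\|^2\le K^{-1}\sum_x\|D_xf\|^2$. Choose $K$ so that this is
at most $\delta n$. Apply (ALA~2) with $\eta=\delta(\eps/2)^K$. For each pair
$e$, subtract from $L_e$ its value with $e$ absent. This does not change
$D_eL_e$. After doubling $r$, we may therefore assume that $L_x$ vanishes when
$x$ is absent.

\emph{Step 1: removing heavy pairs.} Call a family of random sets $Z=Z_{n,M}$
negligible if $\lim_M\limsup_n\E|Z|/n=0$. For a random vertex set $Z$ and any
$M'$, the Cauchy--Schwarz inequality bounds the expected number of edges
meeting $Z$ by
\[
 \sum_{e\ M'\text{-heavy}}p_e+\bigl(n(M'+M'^2)\,\E|Z|\bigr)^{1/2}.
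\]
So if $Z$ is negligible, then so are the edges meeting it and its set of
neighbours. By Assumption~\ref{ass:sparse}, the endpoints of present $M$-heavy
edges are negligible. By induction, so are the present sites within distance
$r$ of them.

Only for these sites can $L_x$ change when all $M$-heavy edges are deleted from
its argument. We make this deletion, and keep the name $L_x$. For large $M$ and
then large $n$ we obtain
\[
 \sum_x\|D_x(g-L_x)\|^2\le2\eta n,\qquad
 \sum_{e\ M\text{-heavy}}\|D_ef\|^2\le\delta n ,
\]
where the second bound is Assumption~\ref{ass:infl}. Let $\mathcal S$ be the
family of non-empty $S$ with $|S|\le K$ and no $M$-heavy pair. Then
$\sum_{S\notin\mathcal S,\,S\ne\emptyset}\|f_S\|^2\le2\delta n$.

\emph{Step 2: undoing the thinning.} For $S\in\mathcal S$, choose a site
$x(S)\in S$ and put $h_S=Q^{-1}(L_{x(S)})_S\in\mathcal H_S$. Its kernel is
bounded by $2^Kr$. By Lemma~\ref{lem:kernel}, \eqref{eq:es} and (ALA~1),
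\begin{align*}
 \sum_{S\in\mathcal S}\|f_S-h_S\|^2
 &\le(2/\eps)^K\sum_{S\in\mathcal S}\|(Qf-L_{x(S)})_S\|^2\\
 &\le2(2/\eps)^K\Bigl(\Var(Qf-g)+\sum_x\|D_x(g-L_x)\|^2\Bigr)
 \le4\delta n+o(n).
\end{align*}
Apply Lemma~\ref{lem:disc} to $\G_n^\circ$ with its $M$-heavy edges removed.
Together with Lemma~\ref{lem:kernel}, it shows that the sum of $\|h_S\|^2$ over
the disconnected $S\in\mathcal S$ is $O(1)$.

\emph{Step 3: conclusion.} Let $Y_n$ be the sum of $h_S$ over the connected
$S\in\mathcal S$. By orthogonality and Steps~1 and~2,
\[
 \|f-\E f-Y_n\|^2\le10\delta n+o(n).
\]
This also bounds the squared difference of the standard deviations of $f$ and
$Y_n$. By Lemma~\ref{lem:gauss}, the upper limit of the Wasserstein distance in
the theorem is at most $2\sqrt{10\delta}$. Since $\delta$ was arbitrary, the
distance tends to zero. If $\liminf_n\Var(f_n)/n>0$, the standardised variable
converges in law to $\mathcal N(0,1)$. As $\Phi$ is continuous, \eqref{eq:clt}
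follows. \qed

\subsection{Proof of Theorem~\ref{thm:spin}}

On any multigraph, $F_\beta$ is $1$-Lipschitz in each weight. Adding an edge
$e=uv$ changes it by at most
\[
 b_e=|w_e|+|w_u|+\beta^{-1}\log2 .
\]
In (I) this is again seen by setting $\sigma_u=0$. Assumption~\ref{ass:infl}
follows. We verify property ALA with $\eps$ as in Section~\ref{sec:components}
and $g_n$ as in \eqref{eq:g}.

\paragraph{Condition (ALA 1).}
Given $\G_n^\circ$, the pairs absent from it are present in $\G_n$
independently, with probabilities $(1-\eps)p_e/(1-\eps p_e)$ and fresh weights.
Such a Bernoulli variable can be coupled to $\mathrm{Poi}((1-\eps)a_e)$ with
mean absolute difference $O(a_e^2)$. The other edges of $\Pi_n$ are loops or
are parallel to edges of $\G_n^\circ$. Writing $X_e^\circ$ for the edge
indicators of $\G_n^\circ$, we get
\[
 \bigl|\E[f_n\mid\G_n^\circ]-g_n\bigr|
 \le O(1)\sum_u(1+|w_u|)
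 \Bigl(a_{uu}+\sum_{v\ne u}(a_{uv}^2+a_{uv}X_{uv}^\circ)\Bigr).
\]
Here $\sum_ua_{uu}=\Gamma_{2,n}$ and $\sum_{u,v}a_{uv}^2=\Gamma_{2,n}^2$. The
mean and the variance of $\sum_ea_eX_e^\circ$ are both at most $\Gamma_{2,n}^2$.
By Minkowski's inequality, applied conditionally on the $X_e^\circ$, the
right-hand side has $L^2$ norm $O(1)$.

\paragraph{Condition (ALA 2).}
For a site $x$ present in $\G_n^\circ$, let $B(x)$ be its component, with
weights and stubs. Let $Y_x$ be $P(\mathcal A_n)$ minus the value of $P$ after
deleting the edge $x$, or after resetting the weight of the vertex $x$ to $w_*$.
For absent $x$ put $Y_x=0$. Then $|Y_x|\le b_x$, where $b_v=|w_v|+|w_*|$. Since
$\Pi_n$ is independent of $\G_n^\circ$, the function $g_n-\E[Y_x\mid\G_n^\circ]$
does not depend on the state of $x$.

Let $\Omega_x$ be the event that $x$ is present and that $B(x)$ is an admissible
tree with at most $R$ vertices, at most $R$ stubs, and all weights in $[-R,R]$.
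With $\ell$ from Proposition~\ref{prop:response}, define
\[
 L_x=\E\bigl[\one_{\Omega_x}\ell(B(x),x)\bigm|\G_n^\circ\bigr].
\]
The function $\ell$ inherits from $P$ the Lipschitz property in the weights and
the bound $b_x$. Hence $L_x$ is bounded by a constant depending on $R$. It
depends only on the labelled component of $x$ in $\G_n^\circ$, and it vanishes
if that component has more than $R$ vertices. So it is $r$-local at $x$ for
some $r=r(R)$. Both $D_x$ and conditional expectation are contractions, so
\begin{equation}\label{eq:two}
 \sum_x\|D_x(g_n-L_x)\|^2
 \le\E\sum_x\one_{\Omega_x}\bigl(Y_x-\ell(B(x),x)\bigr)^2
 +\E\sum_{x\text{ present}}\one_{\Omega_x^c}b_x^2 .
\end{equation}

For the first term, let $\rho_n=\max_x\one_{\Omega_x}|Y_x-\ell(B(x),x)|$. We
claim that $\rho_n\to0$ along any sequence of realisations with
$\mathcal A_n\to\pi_*$. If not, choose sites $x_n$ witnessing this. Pass to a
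subsequence on which the shape of $B(x_n)$ and the position $x$ of $x_n$ in it
are constant, and the weights converge. The limit is an admissible tree $B$.
The collections $A_n$ obtained by removing $B(x_n)$ from $\mathcal A_n$ still
converge to $\pi_*$. By the Lipschitz property and
Proposition~\ref{prop:response},
\[
 Y_{x_n}=P(A_n+B)-P(A_n+B_{-x})+o(1)=\ell(B,x)+o(1)=\ell(B(x_n),x_n)+o(1),
\]
a contradiction. By Lemma~\ref{lem:lln}, $\rho_n\to0$ in probability. For fixed
$R$ it is bounded, and at most $2n$ of the events $\Omega_x$ occur. So the
first term in \eqref{eq:two} is $o(n)$.

For the second term, Lemma~\ref{lem:lln} shows that the expected fraction of
vertices $v$ for which $\Omega_v$ fails tends to zero as $n\to\infty$ and then
$R\to\infty$. The degrees have bounded mean square, so the same holds for the
expected number of such present sites divided by $n$. The law of $b_x$, given
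that $x$ is present, is one of two fixed square integrable laws. Splitting
according to whether $b_x$ exceeds a large constant shows that the second term
is at most $\eta n/4$ for large $R$ and $n$. With \eqref{eq:es} this proves
(ALA~2).

\paragraph{Variance bound.}
The upper bound is the Efron--Stein inequality. For the lower bound, choose $L$
so that for large $n$ at least $n/2$ vertices have $W_v\in[1/L,L]$. For two such
vertices, $p_{uv}$ is of exact order $1/n$. The probability that both are
isolated in $\G_n-uv$ is bounded away from zero.

Let $\beta<\infty$ and $m_e=\E[f_n\mid X_e=1]-\E[f_n\mid X_e=0]$. For $e=uv$,
this is the mean of $J(u,v)$ on $\G_n-e$. By \eqref{eq:J}, $J\ge0$ in (P) and
(S), and $J\le0$ in (I). Given that $u$ and $v$ are isolated, the mean of $J$ is
a non-zero constant. So $|m_e|$ is bounded below for the pairs above. Bessel's
inequality gives $\Var f_n\ge\sum_ep_e(1-p_e)m_e^2\ge c_0n$ for some $c_0>0$,
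where the sum runs over these pairs.

Let $\beta=\infty$. Condition on everything except the weights of the isolated
edges in (P) and (S), or of the isolated vertices in (I). Then $f_n$ is a
constant plus a sum of independent terms, whose expected number is of order
$n$. In (P) and (I) each term is the weight itself. In (S) it is
$\max\{w_{uv}+|w_u+w_v|,\,-w_{uv}+|w_u-w_v|\}$, an at most two-to-one function
of $w_{uv}$. Since the law of the weight is spread, the mean conditional
variance of each term is a positive constant. Again $\Var f_n\ge c_0n$.

Theorem~\ref{thm:main} now gives \eqref{eq:clt}. \qed

\subsection{Proof of Corollary~\ref{cor:gla}}

The integrability hypotheses give $\|\Delta_ef_n\|^2=O(p_e)$ and
$\sum_v\|\Delta_vf_n\|^2=O(n)$, so Assumption~\ref{ass:infl} holds. Take
$\eps=1$ and $g_n=f_n$. It remains to check (ALA~2).

We use the standard local limit theorem for rank-one graphs
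\cite[Chapter~3]{vdH}, in the following form. Let $u,v$ be independent uniform
vertices and let $k$ be fixed. Their $k$-neighbourhoods are disjoint with
probability $1-o(1)$. Their joint law is within $o(1)$ in total variation of
that of $(\T_k(v),\T_k(u))$, the trees being independent given $u,v$. Weights
may be included because their laws converge in total variation. The same holds
in $\G_n-uv$, since the edge $uv$ is absent with probability $1-o(1)$.

Write $[\,\cdot\,]_M$ for truncation to $[-M,M]$, and set $\mathrm{LA}_k^L=0$ on
arguments that are not trees. Put $L_e=0$ for $M$-heavy $e$. For the other
pairs $e=uv$, and for vertices $v$, put
\begin{align*}
 L_e&=X_e\bigl[\mathrm{LA}_k^L\bigl(B_k(v,\G_n),B_k(v,\G_n-e)\bigr)\bigr]_M,\\
 L_v&=\E\Bigl[\bigl[\mathrm{LA}_k^L\bigl(B_k(v,\G_n),B_k(v,\G_n^v)\bigr)\bigr]_M
 \Bigm|\G_n\Bigr].
\end{align*}
These functions are $r$-local for $r=\max\{k,M\}$.

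Let $Y_e=f_n(\G_n)-f_n(\G_n-e)$. Then $\|D_e(f_n-L_e)\|\le\|Y_e-L_e\|$, and
$Y_e$ equals $\Delta_ef_n$ when resampling removes the edge $e$. Since
$D_vf_n=\E[\Delta_vf_n\mid\G_n]$, we also have
$\|D_v(f_n-L_v)\|\le\|\Delta_vf_n-[\mathrm{LA}_k^L]_M\|$.

Choose $M$ large. By Assumption~\ref{ass:infl} and uniform integrability, the
heavy pairs and the errors from truncating $Y_e$ and $\Delta_vf_n$ at $M$
contribute an arbitrarily small multiple of $n$ to $\sum_x\|D_x(f_n-L_x)\|^2$.
By (G1), each remaining error is at most
$\min\{2M,\mathrm{LA}_k^U-\mathrm{LA}_k^L\}$ on trees, and at most $2M$
otherwise. The remaining pairs have $p_e\le M/n$. So the local limit theorem
and (G2) bound the remaining contribution by $O((M+1)\delta_kn)+o(n)$. Choosing
$k$ large proves (ALA~2). \qed

\end{document}
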